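\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\dep}{dep}

\begin{document}

\title[Polynomial maps with the same multipliers at small cycles]{The locus of polynomial maps that are not determined by their multipliers at small cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

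\begin{abstract}
Let $\mathcal{P}_d$ be the moduli space of polynomial maps of degree $d$, which has dimension $d-1$. Huguin proved that the multipliers at the cycles with periods $1$ and $2$ define a morphism on $\mathcal{P}_d$ that is finite and birational onto its image. We show that, for large $d$, this morphism is injective outside a set of dimension at most $d/2$, and that this bound is attained when $d$ is even. The fixed points are not needed: the same holds for the multipliers of any single period $p \geq 2$, which define a finite birational morphism in every degree. More precisely, outside a set of dimension at most $d^{1-\delta}$, with $\delta = \delta(p) > 0$, the following statements hold:
\begin{itemize}
\item Two polynomials with the same multipliers for the period $p$ have $p$th iterates that are quotients of a common polynomial.
\item A polynomial is determined by these multipliers unless it is decomposable or conjugate to $z^r S(z^q)$ or $z^r S(z)^q$, with $q \geq 2$.
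\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $d \geq 2$ be an integer. The affine conjugacy classes of polynomials of degree $d$ form an affine variety $\mathcal{P}_d$ over $\mathbb{Q}$. It is the quotient of the space $\Poly_d^{\mc} \cong \mathbb{A}^{d-1}$ of monic centered polynomials by a faithful action of the group of $(d-1)$th roots of unity. We are interested in how much of a class $[f] \in \mathcal{P}_d(\C)$ can be read from the multipliers at its short cycles.

The dynatomic polynomials of $f$ are defined by $f^{\circ p}(z) - z = \prod_{k \mid p} \Phi_f^{(k)}(z)$. The multiset $\Lambda_f^{(p)}$ of multipliers for the period $p$ is defined by
\[
\prod_{\lambda \in \Lambda_f^{(p)}} (T-\lambda)^p = \prod_{\Phi_f^{(p)}(z) = 0} \left(T - (f^{\circ p})'(z)\right),
\]
where roots are repeated according to their multiplicities. A number $\lambda \neq 1$ occurs in $\Lambda_f^{(p)}$ once for each cycle with exact period $p$ and multiplier $\lambda$. The elementary symmetric functions of $\Lambda_f^{(p)}$ define a morphism $\Mult_d^{[p]}$ from $\mathcal{P}_d$ to an affine space, and we write $\Mult_d^{(P)} = (\Mult_d^{[1]}, \dotsc, \Mult_d^{[P]})$. See~\cite[Section~2]{H} for these constructions.

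Huguin~\cite{H} proved that $\Mult_d^{(2)}$ is finite and birational onto its image. Thus, the classes that are not determined by their multipliers for the periods $1$ and $2$ lie in some hypersurface. We ask how large this exceptional set really is, and which polynomials it contains. Define
\[
\mathcal{N}_d^{[p]} = \left\{ [f] \in \mathcal{P}_d(\C) : \Lambda_g^{(p)} = \Lambda_f^{(p)} \text{ for some } [g] \neq [f] \right\}.
\]
Define the \emph{Ritt locus} $\mathcal{R}_d \subseteq \mathcal{P}_d(\C)$ to be the set of classes of polynomials of one of the forms
\[
A \circ B, \qquad z^r S(z^q), \qquad z^r S(z)^q,
\]
where $A, B, S \in \C[z]$, $\deg A \geq 2$, $\deg B \geq 2$, $q \geq 2$ and $r \geq 0$. Both sets are constructible. The first form depends on $\deg A + \deg B - 2$ moduli and the others on at most $d/q$ moduli, so that $\dim \mathcal{R}_d \leq d/2$. Our main result is as follows.

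\begin{maintheorem}
Let $p \geq 2$ be an integer. There exists $\delta > 0$ such that, for every $d \geq 2$, the morphism $\Mult_d^{[p]}$ is finite and birational onto its image and
\[
\dim\left(\mathcal{N}_d^{[p]} \setminus \mathcal{R}_d\right) \leq d^{1-\delta}.
\]
For all sufficiently large $d$, we have $\dim \mathcal{N}_d^{[p]} \leq d/2$, with equality if $d$ is even.
\end{maintheorem}

\begin{remark}
All these statements also hold for $\Mult_d^{(P)}$, with $P \geq 2$, by the case $p = 2$ and Proposition~\ref{prop:sharp}. In particular, for large even $d$, the locus where Huguin's morphism $\Mult_d^{(2)}$ is not injective has codimension exactly $d/2 - 1$. The period $p = 1$ must be excluded, since $\Mult_d^{[1]}$ has degree $(d-2)!$ and is not finite for $d \geq 4$~\cite{Fu}.
\end{remark}

\begin{remark}
The exponent $\delta$ given by the proof is small, and we do not know whether the bound $d/2$ holds in every degree, nor whether $\mathcal{N}_d^{[p]} \setminus \mathcal{R}_d$ has bounded dimension. For large odd $d$, we only show that $\dim \mathcal{N}_d^{[p]}$ lies between a constant multiple of $d/\log d$ and $(d-1)/2$. This is enough to see that, for every large $d$, its components of maximal dimension come from the Ritt locus.
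\end{remark}

The Main Theorem is deduced from Theorems~\ref{thm:A} and~\ref{thm:B} below.

\subsection{Finiteness and birationality for a single period}

The first result holds in all degrees.

\begin{theoremL}\label{thm:A}
For all $d \geq 2$ and $p \geq 2$, the morphism $\Mult_d^{[p]}$ is finite and birational onto its image.
\end{theoremL}

Huguin already remarked in~\cite[Section~1.1]{H} that the period $2$ alone detects degeneration, which gives finiteness for $p = 2$. Our proof of Theorem~\ref{thm:A} follows his general plan, which consists of a two-islands lemma and a local study at $z^d$. His local study relies on Fujimura's count of the polynomials with given multipliers at their fixed points. We replace this count by a characterization of $z^d$.

\subsection{Large families of pairs with the same multipliers}

We say that two polynomials $f, g$ of degree $d$ over an algebraically closed field are \emph{$p$-intertwined} if there exist nonconstant polynomials $h_i, \pi_i, \rho_i$, with $i \in \Z/p\Z$, such that
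\begin{equation}\label{eq:inter}
f \circ \pi_i = \pi_{i+1} \circ h_i, \qquad g \circ \rho_i = \rho_{i+1} \circ h_i, \qquad \deg \pi_i < d, \qquad \deg \rho_i < d.
\end{equation}
In this case, $f^{\circ p}$ and $g^{\circ p}$ are both quotients of $h_{p-1} \circ \dotsb \circ h_0$. As all the degrees are bounded, this is a constructible condition on $(f,g)$. The heart of the paper is the following result.

\begin{theoremL}\label{thm:B}
For every $p \geq 2$, there exists $\delta > 0$ with the following property. For every $d \geq 2$, the pairs $(f,g) \in \Poly_d^{\mc}(\C)^2$ that satisfy $\Lambda_f^{(p)} = \Lambda_g^{(p)}$ and are not $p$-intertwined form a set of dimension at most $d^{1-\delta}$.
\end{theoremL}

Let us describe the proof. In a large family of pairs with the same multipliers, each cycle of $f$ is matched with a cycle of $g$. Differentiating the equality of their multipliers gives a linear relation between $2p$ cotangent vectors, one for each point of the two cycles. When the pair degenerates, the periodic points of each map gather in at most $d$ disks. Since the cotangent space is large, these short relations force many pairs of matched points to lie in roughly $d$ of the $d^2$ possible products of disks. The product formula then places them on a plane curve of small degree, which turns out to be periodic under $(f,g)$.

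Two ideas are borrowed from other subjects. The use of isotropic position~\cite{Ba,Fo} to exploit many short linear relations comes from work on Sylvester--Gallai theorems~\cite{BDWY,DH}. The construction of the curve is a function field version of the determinant method of Bombieri and Pila~\cite{BP}.

\subsection{Known results}

For rational maps, McMullen~\cite{McM} proved that the multiplier spectrum is finite-to-one outside the flexible Latt\`es locus, and Ji and Xie~\cite{JX} proved that it is generically injective. Zhang~\cite{Z2} recently showed that the periods $1$ and $2$ suffice for generic injectivity. The growth of multipliers under degeneration is studied by Favre in~\cite{Fa} with non-Archimedean methods.

Less is known about the locus of noninjectivity. The maps $A \circ B$ and $B \circ A$ have the same multipliers~\cite[Lemma~2.1]{P2}, and Huguin~\cite[Appendix~B]{H} showed by computer algebra that this accounts for all the nontrivial fibers of $\Mult_4^{(2)}$. The closest result to Theorem~\ref{thm:B} is due to Zhang~\cite[Section~3]{Z1}: apart from isolated exceptions, polynomials with the same multipliers for \emph{all} periods have iterates that are quotients of a common polynomial. His exceptional set is smaller than ours, but his argument, based on a theorem of Favre and Gauthier~\cite{FG}, uses cycles of unbounded period. Theorem~\ref{thm:B} uses one period, which does not depend on $d$ and can be $2$.

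\subsection{Outline of the paper}

Sections~\ref{sec:finite} and~\ref{sec:birational} contain the two halves of the proof of Theorem~\ref{thm:A}. Section~\ref{sec:linear} gathers three lemmas from linear algebra, which are used in Section~\ref{sec:B} to prove Theorem~\ref{thm:B}. In Section~\ref{sec:main}, we derive the Main Theorem and give examples. Sections~\ref{sec:linear} and~\ref{sec:B} do not depend on Section~\ref{sec:birational}.

\section{Degeneration and multipliers for a single period}\label{sec:finite}

\subsection{Preliminaries on non-Archimedean disks}

Let $\K$ be the algebraic closure of $\C((t))$, with $|t| = \exp(-1)$. All disks in $\K$ have their radius in $|\K^*|$. Zeros, fixed points and critical points are counted with multiplicity. We use the following standard facts about a nonconstant $F \in \K[z]$ (see~\cite[Chapter~3]{Be} and~\cite[Section~4.1]{H}).

\begin{enumerate}
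\item[(D1)] The preimage of an open (respectively closed) disk $D$ is a finite disjoint union of open (respectively closed) disks, its \emph{components}. Each is mapped onto $D$ with some degree $m$ and contains $m-1$ critical points.
\item[(D2)] If $F$ maps a disk $U$ of radius $r$ onto a disk of radius $R$, then $|F'| \leq R/r$ on $U$, with equality if the degree is $1$.
\item[(D3)] If moreover $U \subseteq F(U)$ and $r < R$, then the number of fixed points in $U$ equals the degree. Indeed, for $z_0 \in U$, the polynomials $F(z) - z$ and $F(z) - z_0$ have equally many zeros in $U$.
\end{enumerate}

We also need the two-islands lemma from~\cite{H}, where it is attributed to Buff.

\begin{lemma}\label{lem:islands}
Suppose that $F$ maps a disk $U$ onto a disk that contains two disjoint disks $D_1, D_2$. Among the components of $F^{-1}(D_1)$ and $F^{-1}(D_2)$ contained in $U$, at least two have degree $1$.
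\end{lemma}

\begin{proof}
Let $m$ be the degree of $F$ on $U$. These components have total degree $2m$ and contain at most $m-1$ critical points. By (D1), there are at least $m+1$ of them, and hence at least two have degree $1$.
\end{proof}

\subsection{Proof of finiteness}

\begin{lemma}\label{lem:repelling}
Suppose that $f \in \Poly_d^{\mc}(\K)$ has a coefficient of absolute value greater than $1$. Then, for each $p \geq 2$, it has a cycle with exact period $p$ whose multiplier has absolute value greater than $1$.
\end{lemma}

\begin{proof}
Let $R > 1$ be the largest absolute value of a zero of $f$. As the zeros have sum $0$, there are two disjoint open disks $V_1, V_2$ of radius $R$ that contain zeros. The map $f$ sends $V_i$ onto $\{|z| < R^d\}$ with some degree $m_i$.

Form a directed graph on $\{1,2\}$ whose edges from $i$ to $j$ are the components of $f^{-1}(V_j)$ of degree $1$ contained in $V_i$. These are disjoint disks of radius less than $R$. By (D2) and (D3), each closed path of length $p$ is the itinerary of a repelling fixed point of $f^{\circ p}$. Its period is exactly $p$ if some edge is used exactly once. By Lemma~\ref{lem:islands}, at least two edges leave each vertex. If a vertex carries two loops, we are done. Otherwise, there are edges from $1$ to $2$ and from $2$ to $1$, and we are done if $p = 2$ or if there is a loop at $2$.

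Assume now that $p \geq 3$ and that there is no loop at $2$. Then at least $m_2/2$ critical points in $V_2$ are mapped into $V_2$. Let $Y$ be the set of all $z \in V_1$ such that $f^{\circ j}(z) \in V_2$ for $0 < j < p$ and $f^{\circ p}(z) \in V_1$. It is a union of components of $(f^{\circ p})^{-1}(V_1)$, of total degree $m_1 m_2^{p-1}$. Let $c_j$ be the number of critical points of $f$ in $f^{\circ j}(Y)$. These sets are pairwise disjoint for $0 \leq j < p$, so
\[
c_0 < m_1, \qquad c_1 + \dotsb + c_{p-2} \leq m_2 - 1, \qquad c_{p-1} \leq \frac{m_2}{2} - 1.
\]
The number of critical points of $f^{\circ p}$ in $Y$ is $c_0 + \sum_{j=1}^{p-1} m_1 m_2^{j-1} c_j$, which is less than
\[
m_1 + m_1 m_2^{p-3}(m_2 - 1) + m_1 m_2^{p-2}\left(\frac{m_2}{2} - 1\right) \leq \frac{m_1 m_2^{p-1}}{2}.
\]
Hence some component of $Y$ has degree $1$. It contains a repelling fixed point of $f^{\circ p}$, whose itinerary shows that its period is $p$.
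\end{proof}

By Lemma~\ref{lem:repelling}, every $\C((t))$-point of $\Poly_d^{\mc}$ at which $\Mult_d^{[p]}$ is integral is itself integral. By the valuative criterion, the morphism induced by $\Mult_d^{[p]}$ on $\Poly_d^{\mc}$ is proper over $\C$. Being affine, it is finite, and this property descends to $\mathbb{Q}$. Therefore, $\Mult_d^{[p]}$ is finite.

\section{Determination of a generic class by a single period}\label{sec:birational}

In this section, we fix $d, p \geq 2$ and write $f_0(z) = z^d$.

\subsection{A characterization of the power map}

\begin{lemma}\label{lem:power}
If $f \in \Poly_d^{\mc}(\C)$ and all the elements of $\Lambda_f^{(p)}$ equal $d^p$, then $f = f_0$.
\end{lemma}

\begin{proof}
Set $G = f^{\circ(p-1)}$ and write $f^{\circ p}(z) - z = \Phi_f^{(p)} \Psi$. The degree $n$ of $\Psi$ satisfies $1 \leq n \leq \sum_{1 \leq k \leq p/2} d^k \leq \deg G$. Since $d^p \neq 1$, the roots of $\Phi_f^{(p)}$ are simple. Thus $(f^{\circ p})' - d^p = \Phi_f^{(p)} A$, where $A$ has degree $n-1$ and leading coefficient $d^p$. Eliminating $\Phi_f^{(p)}$, we obtain
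\[
\Psi G' \cdot f'(G) - A \cdot f(G) = d^p \Psi - zA,
\]
and the right-hand side has degree less than $n$. Write $\Psi G' = B_1 G + B_0$, with $B_0, B_1$ of degree less than $\deg G$. Every polynomial has a unique expansion in powers of $G$ with coefficients of degree less than $\deg G$. As $f$ is centered, the coefficient of $G^{d-1}$ in the identity above gives $d B_0 = 0$. So $G$ divides $\Psi G'$, and each zero of $G$ is a zero of $\Psi$, hence a periodic point. Since $G$ is injective on periodic points, it has only one distinct zero. The same is then true of $f$, and therefore $f = f_0$.
\end{proof}

\subsection{Symmetries of the differentials of the multipliers}

Let $\mathcal{O}$ be the set of cycles of $f_0$ with period $p$. Following these cycles, we obtain a holomorphic map $\boldsymbol{\lambda}$ from a neighborhood of $f_0$ in $\Poly_d^{\mc}(\C)$ to $\C^{\mathcal{O}}$, whose coordinates are their multipliers. For $m \geq 1$, define $e_m \in \C^{\mathcal{O}}$ by $e_m(O) = \sum_{z \in O} z^{-m}$, and note that $e_d = e_1$. By a formula of Gorbovickis~\cite[Lemma~3.1]{G}, the derivative of $\boldsymbol{\lambda}$ at $f_0$ with respect to the coefficient of $z^{d-m}$ is $-m d^{p-1} e_m$, for $2 \leq m \leq d$. Thus the image of the differential is the span $E$ of $e_1, \dotsc, e_{d-1}$.

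Denoting by $\mu$ the M\"obius function, set
\[
\alpha_k = \frac{d^k - 1}{k^2}, \qquad \kappa_1 = \sum_{k \mid p} \mu(p/k) \alpha_k, \qquad \kappa_2 = \mu(p) \alpha_1.
\]

\begin{claim}\label{claim:kappa}
We have $\kappa_1 \neq \kappa_2$. Moreover, $\kappa_1 \neq 0$ unless $(p,d) = (2,3)$.
\end{claim}

\begin{proof}
If $p$ is prime, then $\kappa_1 - \kappa_2 = \alpha_p > 0$. Also, $\kappa_1 = 0$ means that $1 + d + \dotsb + d^{p-1} = p^2$. This gives $d = 3$ if $p = 2$, has no solution if $p = 3$, and has none if $p \geq 5$ because $2^p - 1 > p^2$.

If $p$ is composite, it suffices to check that the numbers
\[
\frac{\alpha_{p/j}}{\alpha_p} = \frac{j^2}{1 + d^{p/j} + \dotsb + d^{(j-1)p/j}}, \qquad j \mid p, \quad \mu(j) = -1,
\]
have sum less than $1$. For $p = 4$, the only term is at most $4/5$. For $p \geq 6$, the terms $j = 2$ and $j = 3$ are at most $4/9$ and $3/7$. Those with $5 \leq j < p$ contribute at most $\sum_{j \geq 5} 3j^2/(4^j - 1) < 0.12$. The term $j = p$ only occurs if $p \geq 30$, and is then less than $0.001$. The total is less than $1$.
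\end{proof}

\begin{lemma}\label{lem:sym}
The space $E$ has dimension $d-1$, and the permutations of $\mathcal{O}$ that preserve $E$ induce at most $d-1$ automorphisms of $E$.
\end{lemma}

\begin{proof}
A sum over the points of exact period $p$ is the sum over $k \mid p$, with weights $\mu(p/k)$, of sums over the $(d^k - 1)$th roots of unity. On these, $\sum_{i<p} z^{-md^i} = \frac{p}{k} \sum_{i<k} z^{-md^i}$. Take $m, m', m'' \in \{1, \dotsc, d-1\}$ and $i, j, l \in \Z/k\Z$, and compare digits in base $d$. The congruence $md^i \equiv m'd^j \pmod{d^k - 1}$ holds only if $m = m'$ and $i = j$. For $k \geq 2$, the congruence $md^i + m'd^j \equiv m''d^l \pmod{d^k - 1}$ has $k$ solutions $(i,j,l)$ if $m + m' \leq d$ and $m'' \equiv m + m' \pmod{d-1}$, and none otherwise.

It follows that the $e_m$ are orthogonal and have the same norm for the standard Hermitian product of $\C^{\mathcal{O}}$. It also follows that $\langle e_m e_{m'}, e_{m''} \rangle$ vanishes unless $m'' \equiv m + m' \pmod{d-1}$, in which case it equals $p^2 \kappa_1$ if $m + m' \leq d$ and $p^2 \kappa_2$ otherwise. If $\kappa_1 \neq 0$, this shows that $e_1 \neq 0$. If $(p,d) = (2,3)$, then $e_1$ takes the values $0$ and $\pm\sqrt{-2}$. Thus $\dim E = d-1$ in all cases.

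Let $u * u'$ be the orthogonal projection on $E$ of the pointwise product $uu'$, multiplied by the constant for which
\[
e_m * e_{m'} = \begin{cases} \kappa_1 e_{m+m'} & \text{if } m + m' \leq d, \\ \kappa_2 e_{m+m'-d+1} & \text{if } m + m' > d. \end{cases}
\]
Suppose that $\gamma \in \operatorname{GL}(E)$ is induced by a permutation. It is unitary, and it preserves $*$ and the sum of the coordinates. For $u = \sum b_m e_m$, the sum of the coordinates is $\kappa_2 b_{d-1}$, and the trace of $u' \mapsto u * u'$ is $(\kappa_1 + (d-2)\kappa_2) b_{d-1}$. By Claim~\ref{claim:kappa}, one of these two linear forms is nonzero. Hence $\gamma$ fixes $e_{d-1}$. Multiplication by $e_{d-1}$ has the eigenvalue $\kappa_1$ on $e_1$ and the eigenvalue $\kappa_2$ on the other $e_m$, so $\gamma e_1 = \chi e_1$ for some $\chi \in \C^*$. If $\kappa_1 \neq 0$, then $\gamma e_m = \chi^m e_m$ by induction, and $\chi^{d-1} = 1$. If $(p,d) = (2,3)$, then the values of $e_1$ show that $\chi = \pm 1$, and $\gamma e_2 = e_2$.
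\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Finiteness was proved in Section~\ref{sec:finite}. By Lemma~\ref{lem:sym}, $\boldsymbol{\lambda}$ embeds a neighborhood $U$ of $f_0$ as a submanifold $M$ of $\C^{\mathcal{O}}$ through the point $(d^p, \dotsc, d^p)$. The permutations of $\mathcal{O}$ that preserve the germ of $M$ at this point induce a finite group $\Gamma$ of automorphisms of this germ. Such a group acts faithfully on the tangent space $E$, so $\#\Gamma \leq d-1$. For any other permutation $\sigma$, the germ of $M \cap \sigma^{-1}(M)$ is a proper analytic subset of $M$.

By properness and Lemma~\ref{lem:power}, if $f$ is close enough to $f_0$, then every $g \in \Poly_d^{\mc}(\C)$ such that $\Lambda_g^{(p)} = \Lambda_f^{(p)}$ lies in $U$. If, in addition, $\boldsymbol{\lambda}(f)$ avoids the analytic subsets above, then $\boldsymbol{\lambda}(g) \in \Gamma \cdot \boldsymbol{\lambda}(f)$. So there are at most $d-1$ such $g$, for all $f$ in a nonempty open set. Since $\Poly_d^{\mc} \to \mathcal{P}_d$ has degree $d-1$, the morphism $\Mult_d^{[p]}$ has degree $1$ onto its image. \qed

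\section{Reductions of families of vectors}\label{sec:linear}

Let $V$ be a finite-dimensional vector space over $\C((t))$. A $\C[[t]]$-lattice $L \subset V$ defines a norm on $V \otimes \K$ and on its exterior powers, namely the maximum norm in a basis of $L$. Each subspace of $V \otimes \K$ has a \emph{reduction}, which is a complex subspace of $\overline{V} = L/tL$ of the same dimension.

\subsection{Choice of a lattice and of a Hermitian product}

The Rado--Horn theorem~\cite{Ho} states that a finite family of vectors splits into $m$ linearly independent subfamilies if and only if each subspace $H$ contains at most $m \dim H$ of its members. The next lemma combines a lattice modification in the style of Langton~\cite{L} with the isotropic position of Barthe and Forster.

\begin{lemma}\label{lem:balance}
Suppose that a finite family $(\xi_x)$ of vectors of $V$ splits into $m$ linearly independent subfamilies. Then there exist a lattice $L$ and a Hermitian product on $\overline{V}$ such that, if $u_x$ is a unit vector in the reduction of the line spanned by $\xi_x$, we have
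\begin{equation}\label{eq:balance}
\sum_x |\langle u_x, w \rangle|^2 \leq 2m \|w\|^2 \quad \text{for all } w \in \overline{V}.
\end{equation}
\end{lemma}

\begin{proof}
Adding vectors, we may assume that the family consists of $m$ bases. Set $n = \dim V$ and choose a nonzero $\omega \in \bigwedge^n V$. The function $L \mapsto \sum_x \log\|\xi_x\| - m \log\|\omega\|$ takes integer values, and is bounded below by Hadamard's inequality applied to each basis. Take $L$ that minimizes it. Suppose that a subspace $H \subseteq \overline{V}$ contains $N$ of the reduced lines. Replacing $L$ by the preimage of $H$ in $L$ changes the function by $(mn - N) - m(n - \dim H)$. Hence $N \leq m \dim H$. By the Rado--Horn theorem, generators $\overline{\xi}_x$ of the reduced lines split into $m$ bases of $\overline{V}$.

Now choose a nonzero $\overline{\omega} \in \bigwedge^n \overline{V}$. The function $\sum_x \log\|\overline{\xi}_x\|^2 - m \log\|\overline{\omega}\|^2$ of a Hermitian product on $\overline{V}$ is again bounded below. Take a product at which it is within $(1 - \log 2)m$ of its infimum. For a unit vector $w$, replacing $\|y\|^2$ by $\|y\|^2 - \frac{1}{2}|\langle y, w \rangle|^2$ changes the function by at most $m \log 2 - \frac{1}{2}\sum_x |\langle u_x, w \rangle|^2$. This yields~\eqref{eq:balance}.
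\end{proof}

\begin{lemma}\label{lem:links}
Suppose that unit vectors $u_x$ satisfy~\eqref{eq:balance} and are partitioned into groups whose spans have dimensions adding up to at most $n$. Let $\beta, c > 0$. After deleting at most $\beta n$ indices, there are at most $2mn/(\beta c^2)$ pairs $(G, G')$ of groups such that $|\langle u_x, u_{x'} \rangle| \geq c$ for some remaining $x \in G$ and $x' \in G'$.
\end{lemma}

\begin{proof}
Let $P_G$ be the orthogonal projection on the span $W_G$ of the group $G$. The operator $B_G = \sum_{x \in G} \langle \,\cdot\,, u_x \rangle u_x$ is invertible on $W_G$. For $x \in G$, set $\ell_x = \langle B_G^{-1} u_x, u_x \rangle$. Then $\sum_{x \in G} \ell_x = \dim W_G$, so at most $\beta n$ indices satisfy $\ell_x > 1/\beta$. Delete them. For a pair as in the statement, the Cauchy--Schwarz inequality gives
\[
c^2 \leq \ell_x \langle B_G u_{x'}, u_{x'} \rangle \leq \beta^{-1} \operatorname{tr}(B_G P_{G'}).
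\]
Finally, $\sum_{G, G'} \operatorname{tr}(B_G P_{G'}) \leq 2mn$ by~\eqref{eq:balance}.
\end{proof}

\subsection{Polynomial families of subspaces}

The following bound holds for every choice of lattice.

\begin{lemma}\label{lem:span}
Suppose that $y_1, \dotsc, y_r \in V[z]$ have degree at most $\Delta$ and that $U_1, \dotsc, U_n$ are pairwise disjoint closed disks in $\K$. For $x \in \K$, let $E_x$ be the span of $y_1(x), \dotsc, y_r(x)$. There is a set of at most $r\Delta$ exceptional points such that, if $W_j$ is the sum of the reductions of the $E_x$ for all nonexceptional $x \in U_j$, then
\[
\sum_{j=1}^n \dim W_j \leq r(r\Delta + n).
\]
\end{lemma}

\begin{proof}
We may assume that the $y_i$ are not all zero. Let $\omega(z)$ be the exterior product of a maximal subfamily that is linearly independent over $\K(z)$. It has degree at most $r\Delta$, and we declare its zeros exceptional. At any other point $x$, the vector $\omega(x)$ is a Pl\"ucker vector of $E_x$.

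Choose pairwise disjoint closed disks $U_j^+ \supset U_j$ of slightly larger radii. Let $q$ be a general complex linear combination of the coordinates of $\omega$ in a basis of the lattice. Then $q$ and $\omega$ have the same supremum norm on each $U_j^+$. Let $n_j$ be the number of zeros of $q$ in $U_j^+$, so that $\sum_j n_j \leq r\Delta$.

Fix $j$, and choose an affine coordinate in which $U_j^+$ is the unit disk and $0 \in U_j$. Write $q = q_1 q_2$, where $q_1$ is monic and has the $n_j$ zeros above. On $U_j^+$, the function $|q_2|$ is constant and equal to the supremum norm $M$ of $\omega$. Euclidean division gives $\omega = q_1 h + \omega_0$, where $\deg \omega_0 < n_j$ and $h$ has supremum norm at most $M$. For $x \in U_j$, we have $\|h(x) - h(0)\| < M$ and $\|\omega(x)\| \geq |q(x)| = M|q_1(x)|$. Hence, if $x$ is not exceptional,
\[
\|\omega(x) - q_1(x) h(0) - \omega_0(x)\| < \|\omega(x)\|.
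\]
So the line spanned by $\omega(x)$ has its reduction in that of the space spanned by $h(0)$ and the coefficients of $\omega_0$, which has dimension at most $n_j + 1$. We can therefore choose at most $n_j + 1$ of the reductions $\overline{E}_x$ whose Pl\"ucker vectors span all the others. The sum of these subspaces contains every $\overline{E}_x$, because a subspace lies in $W$ as soon as its Pl\"ucker vector lies in an exterior power of $W$. Thus $\dim W_j \leq r(n_j + 1)$.
\end{proof}

\section{Large families of pairs with the same multipliers}\label{sec:B}

This section is devoted to the proof of Theorem~\ref{thm:B}. Fix $p \geq 2$. Let $Z$ be an irreducible component of the Zariski closure of the set in the statement, and set $k = \dim Z$. Both projections of $Z$ to $\Poly_d^{\mc}$ are finite by Section~\ref{sec:finite}, so $k \leq d-1$. Assume that $k \geq 7$, and set
\[
a = \left\lfloor \frac{k-1}{6} \right\rfloor, \qquad \varepsilon = \frac{a}{d} < \frac{1}{6}.
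\]
We write $A \lesssim B$, or $B \gtrsim A$, if $A \leq \varepsilon^{-c} B$ for some $c$ that depends only on $p$. This notation absorbs constant factors depending on $p$.

We shall prove that $d \lesssim 1$. This gives $k \leq 12 \varepsilon d \leq 12 d^{1 - 1/c}$ for some $c = c(p) \geq 1$, and the last bound also holds if $k \leq 6$. As $k \leq d-1$, Theorem~\ref{thm:B} follows for a small enough $\delta$. \emph{From now on, we assume that $d$ exceeds a sufficiently large power of $1/\varepsilon$, depending only on $p$, and we seek a contradiction.} In particular, a quantity $\lesssim d^{p-1}$ is negligible compared with a quantity $\gtrsim d^p$.

\subsection{Passing to a curve}

Let $Y$ be a smooth irreducible affine variety with a dominant quasifinite morphism to $Z$, over which $\Phi_f^{(p)}$ and $\Phi_g^{(p)}$ split into linear factors. After shrinking $Y$, we may assume the following:
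\begin{itemize}
\item the multiplier at each of these roots is either identically $0$, identically $1$, or nowhere in $\{0,1\}$;
\item the two maps $f, g \colon Y \to \Poly_d^{\mc}$ are immersions;
\item at no point of $Y$ are $f$ and $g$ $p$-intertwined;
\item at each point of $Y$, the polynomial $f$ has at least $k$ distinct critical values.
\end{itemize}
For the last condition, recall that only finitely many monic centered polynomials of degree $d$ have a given set of critical values.

Consider the $6a$ regular functions on $Y$ given by
\begin{equation}\label{eq:sums}
\sum_{F(x) = 0} x^j, \qquad \sum_{F(x) = 0} F'(x)^j, \qquad \sum_{F(x) = x} F'(x)^j \qquad (F \in \{f, g\},\ 1 \leq j \leq a).
\end{equation}
Since $k > 6a$, there is an irreducible curve $B \subseteq Y$ on which they are all constant. Set $K = \C(B)$, and view $f$ and $g$ as elements of $K[z]$. The last two conditions above are constructible, so they also hold over $\overline{K}$.

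Choose over $Y$ a bijection, preserving multipliers, between the cycles of $f$ and of $g$ with period $p$ and multiplier outside $\{0,1\}$. Let $\mathcal{C}$ be the set of matched pairs. Write each $s \in \mathcal{C}$ as $s = ((z_i), (w_i))_{i \in \Z/p\Z}$, where $z_i, w_i \in K$, $f(z_i) = z_{i+1}$ and $g(w_i) = w_{i+1}$. We call these the $2p$ \emph{points} of $s$, and we always regard points of $f$ as different from points of $g$. Each point determines $s$.

Let $V$ be the cotangent space of $Y$ at the generic point of $B$. It has dimension $k$ over $K$. Differentiating the coefficients of $f$ and $g$, we obtain $\dot{f}, \dot{g} \in V[z]$ of degree less than $d$. By the immersion condition, each of them induces an injective linear map $V^* \to K[z]$.

\begin{lemma}\label{lem:relation}
One can attach a vector $\xi(x) \in V$ to each point $x$ of each $s \in \mathcal{C}$ in such a way that:
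\begin{enumerate}
\item the $2p$ vectors attached to $s$ have sum $0$;
\item $\xi(z_i)$ is a linear combination of $\dot{f}(z_i)$ and $\dot{f}'(z_i)$, and $\xi(w_i)$ is a linear combination of $\dot{g}(w_i)$ and $\dot{g}'(w_i)$;
\item a subspace $H \subset V$ of codimension at least $2$ contains $\xi(x)$ for at most $4d$ points $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the common multiplier of the two cycles of $s$. As $\dd z_{i+1} = \dot{f}(z_i) + f'(z_i)\, \dd z_i$ and $\lambda \neq 1$, each $\dd z_i$ is a linear combination of the $\dot{f}(z_j)$. Therefore,
\[
\frac{\dd\lambda}{\lambda} = \sum_i \frac{\dot{f}'(z_i) + f''(z_i)\, \dd z_i}{f'(z_i)} = \sum_i \xi(z_i), \quad \text{where} \quad \xi(z_i) = \frac{\dot{f}'(z_i)}{f'(z_i)} + c_i \dot{f}(z_i)
\]
for some $c_i \in K$. Decomposing $-\dd\lambda/\lambda$ in the same way with $g$, we obtain (1) and (2). For (3), two independent linear forms that vanish on $H$ send $\dot{f}$ to two independent polynomials. Their Wronskian is nonzero, has degree less than $2d$, and vanishes at every point $x$ of $f$ such that $\xi(x) \in H$. The same argument applies to $g$.
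\end{proof}

\subsection{Matched cycles in small disks}

Each place $v$ of $K/\C$ gives an embedding $K \subset \C((t)) \subset \K$, where $t$ is a uniformizer. Let $R_v$ be the maximum of $1$ and the absolute values of the zeros of $f$ and $g$, and set $\tau_v = (d-1) \log R_v$. The places with $\tau_v > 0$ are the poles of the coefficients of $f$ and $g$. They form a finite nonempty set, since $(f,g)$ is not constant on $B$. At every place, the periodic points have absolute value at most $R_v$.

Fix $v$ with $\tau_v > 0$, and drop it from the notation. Set $D = \{|z| \leq R\}$. The \emph{depth} of a closed disk $U \subseteq D$ of radius $r$ is $\dep U = \log(R/r)$. We call the components of $f^{-1}(D)$ the \emph{$f$-disks}, and we define the \emph{$g$-disks} likewise. They lie in $D$. The supremum of $|f|$ on the closed disk of center $x$ and radius $r$ is
\begin{equation}\label{eq:sup}
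\prod_{f(y) = 0} \max\{r, |x - y|\}.
\end{equation}
In particular, all $f$-disks have positive depth. We record two consequences, which hold for $g$ as well.

\begin{enumerate}
\item[(E1)] The $f$-disks contained in a closed disk of depth $\ell > 0$ have total degree at most $\tau/\ell$. Indeed, if this total degree is $j \geq 1$, then the disk contains $j$ zeros of $f$, and~\eqref{eq:sup} gives $R \leq R^d \exp(-j\ell)$.
\item[(E2)] For $f$-disks $U_0, \dotsc, U_{n-1}$, the number of fixed points $z$ of $f^{\circ n}$ such that $f^{\circ i}(z) \in U_i$ for all $i$ is the product of their degrees. This follows from (D3), applied to the components of $(f^{\circ n})^{-1}(D)$ with this itinerary.
\end{enumerate}

We say that $s \in \mathcal{C}$ is \emph{good at $v$} if the $f$-disks containing the $z_i$ and the $g$-disks containing the $w_i$ all have depth at least $\varepsilon\tau/4$. By (E1), these disks then have degree at most $4/\varepsilon$.

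\begin{lemma}\label{lem:good}
At least $(\varepsilon d)^p/(4p)$ elements of $\mathcal{C}$ are good at $v$.
\end{lemma}

\begin{proof}
The constancy of the sums~\eqref{eq:sums} is used through the following observation. Suppose that $y_1, \dotsc, y_d \in \K$ have their first $a$ power sums in $\C$ and that $M = \max |y_i| > 1$. Then the $y_i$ of absolute value $M$ meet more than $a$ open disks of radius $M$. Otherwise, rescaling and reducing would give a nontrivial solution of an invertible Vandermonde system.

Let $\exp(\sigma)$ be the maximum of $1$, of $|f'|$ at the zeros and fixed points of $f$, and of $|g'|$ at those of $g$. We claim that, if $U$ is an $f$-disk or a $g$-disk with $0 \notin U$ and $x \in U$, then
\begin{equation}\label{eq:depth}
\dep U \leq \sigma + \log(R/|x|).
\end{equation}
Say that $U$ is an $f$-disk, of radius $r < |x|$. By Lemma~\ref{lem:islands}, some disk $U' \subseteq U$ is mapped with degree $1$ onto $\{|z| < |x|\}$ or onto $\{|z - x| < |x|\}$. In the first case it contains a zero, and in the second a fixed point. As $|f'| \geq |x|/r$ on $U'$, this proves~\eqref{eq:depth}.

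By the observation, one of the two polynomials has zeros of absolute value $R$ in more than $a$ open disks of radius $R$. One of these disks contains $j$ zeros, with $1 \leq j \leq 1/\varepsilon$. For the $f$-disk or $g$-disk $U$ containing one of them, \eqref{eq:sup} gives $R \geq R^d \exp(-j \dep U)$. So $\dep U \geq \varepsilon\tau$, and~\eqref{eq:depth} yields
\[
\sigma \geq \varepsilon\tau > 0.
\]

By symmetry, assume that the maximum defining $\sigma$ is attained for $f$. Call an $f$-disk \emph{deep} if its depth is at least $\sigma$. By the observation, $|f'| = \exp(\sigma)$ at more than $a$ zeros or at more than $a$ fixed points. These lie in deep disks by (D2). Hence the deep disks have total degree $A \geq \varepsilon d$, and each has degree at most $1/\varepsilon$ by (E1).

Consider the sequences $(U_i)_{i \in \Z/p\Z}$ of deep disks, each weighted by the product of the degrees. Their total weight is $A^p$. Discard those with a repetition. Also discard those in which some $U_{i+1}$ meets a closed disk of depth $\sigma/(4p)$ centered at a critical value of $f|_{U_i}$. For given $U_i$, there are fewer than $1/\varepsilon$ such disks, and by (E1) each of them meets deep disks of total degree at most $4p/\varepsilon$. So the discarded weight is $\lesssim A^{p-1}$, and the remaining weight is at least $A^p/2$.

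Let $(z_i)$ be a periodic orbit that follows a remaining sequence. Its period is $p$. The closed disk of depth $\sigma/(4p)$ centered at $z_{i+1}$ contains no critical value of $f|_{U_i}$, so the component of its preimage containing $z_i$ has degree $1$. As this component lies in $U_i$, we have $\log|f'(z_i)| \geq \sigma - \sigma/(4p)$. Thus the multiplier satisfies
\[
\log|\lambda| \geq p\sigma - \sigma/4 > 0.
\]
In particular, these periodic points are simple, and by (E2) they give at least $(\varepsilon d)^p/(2p)$ elements of $\mathcal{C}$.

It remains to examine the matched cycles of $g$. By~\eqref{eq:depth}, the $g$-disks of depth greater than $\sigma + \sigma/(2p)$ all lie in the closed disk of depth $\sigma/(2p)$ centered at $0$. Their total degree is at most $2p/\varepsilon$ by (E1), so the number of cycles of period $p$ that visit them is $\lesssim d^{p-1}$ by (E2). Discard these. For each remaining pair, (D2) shows that the depths of the $g$-disks containing the $w_i$ have sum at least $\log|\lambda|$. Each of these depths is therefore at least
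\[
p\sigma - \frac{\sigma}{4} - (p-1)\left(\sigma + \frac{\sigma}{2p}\right) \geq \frac{\sigma}{4} \geq \frac{\varepsilon\tau}{4}.
\]
Thus all the remaining pairs are good.
\end{proof}

\subsection{A determinant argument}

Let $\Omega_0$ be the set of all pairs $(s,v)$ such that $\tau_v > 0$ and $s$ is good at $v$. Set $T = \sum_v \tau_v$, and define the \emph{mass} of a subset $\Omega \subseteq \Omega_0$ to be $\sum_{(s,v) \in \Omega} \tau_v/T$. Deleting at most $n$ elements $s$ at each place lowers the mass by at most $n$. By Lemma~\ref{lem:good}, $\Omega_0$ has mass $\gtrsim d^p$.

A \emph{box} at $v$ is the product of an $f$-disk and a $g$-disk. We say that a nonzero $Q \in K[z,w]$ is \emph{admissible} if $\deg Q \lesssim 1$ and $Q$ has no nonconstant factor in $K[z]$ or in $K[w]$.

\begin{lemma}\label{lem:det}
Suppose that $i, j \in \Z/p\Z$ and that $\Omega \subseteq \Omega_0$ has mass $\gtrsim d^p$. Assume that, at each place $v$, the points $(z_i, w_j)$ with $(s,v) \in \Omega$ lie in at most $n \lesssim d$ boxes. Then there exist an admissible $Q$ and a subset of $\Omega$ of mass $\gtrsim d^p$ on which $Q(z_i, w_j) = 0$.
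\end{lemma}

\begin{proof}
Write the mass of $\Omega$ as $2\theta d^p$, with $1 \geq \theta \gtrsim 1$. Keep only those $s$ that contribute at least $\theta$ to it. As $\#\mathcal{C} \leq d^p$, the remaining mass is at least $\theta d^p$. Let $\Pi \subset K^2$ be the set of the corresponding points $(z_i, w_j)$. Set $e = \lfloor \varepsilon\theta(d-1)/8 \rfloor \gtrsim d$, and let $r$ be the rank of the evaluation map from the polynomials of total degree at most $e$ to $K^{\Pi}$.

Choose $r$ points of $\Pi$ and $r$ monomials whose evaluation matrix has a nonzero determinant $\Delta \in K$. At a place $v$, the entries have absolute value at most $R_v^e$. Let $N_v$ be the number of chosen points such that $(s,v) \in \Omega$. If two of them lie in the same box, then, as they are good, the entries of the difference of their rows have absolute value at most $R_v^e \exp(-\varepsilon\tau_v/4)$. Subtracting one row from the others in each box, we obtain
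\[
\log|\Delta|_v \leq \frac{re\tau_v}{d-1} - \frac{\varepsilon\tau_v}{4}(N_v - n).
\]
This also holds if $\tau_v = 0$. We have $\sum_v \tau_v N_v \geq r\theta T$, so the product formula gives
\[
0 \leq \frac{\varepsilon\theta r T}{8} - \frac{\varepsilon T}{4}(\theta r - n).
\]
Therefore, $r \leq 2n/\theta \lesssim d$.

In particular, the kernel $J$ of the evaluation map is nonzero. Let $Q$ be the greatest common divisor of its elements, and set $b = \deg Q \leq e$. Then
\[
r \geq \binom{e+2}{2} - \binom{e-b+2}{2} \geq \frac{be}{2},
\]
and hence $b \lesssim 1$. The elements of $Q^{-1}J$ have no common factor, so by B\'ezout's theorem they have at most $e^2 \leq \theta d^p/2$ common zeros. The polynomial $Q$ vanishes at all the other points of $\Pi$. Finally, a vertical or horizontal line contains at most one point of $\Pi$. Removing from $Q$ its factors in one variable thus loses at most $b$ further points.
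\end{proof}

\subsection{Matching the points of the cycles}

We now use the tangent directions of $Y$, of which there are many more than those of $B$.

\begin{lemma}\label{lem:match}
There exist a permutation $\iota$ of $\Z/p\Z$, an admissible $Q$ and $\gtrsim d^p$ elements $s \in \mathcal{C}$ such that $Q(z_i, w_{\iota(i)}) = 0$ for all $i \in \Z/p\Z$.
\end{lemma}

\begin{proof}
Suppose that we have a proper subset $I \subset \Z/p\Z$, an injection $\iota \colon I \to \Z/p\Z$, an admissible $Q$ and a set $\Omega \subseteq \Omega_0$ of mass $\gtrsim d^p$ on which $Q(z_i, w_{\iota(i)}) = 0$ for all $i \in I$. We start with $I = \varnothing$, $Q = 1$ and $\Omega = \Omega_0$. We shall add one element to $I$ while keeping these properties. After $p$ steps, this proves the lemma, since each $s$ contributes at most $1$ to the mass.

We only consider the elements $s$ that occur in $\Omega$. Partition the $2p$ points of $s$ into \emph{blocks}, namely the pairs $\{z_i, w_{\iota(i)}\}$, with $i \in I$, and singletons. For a point $x$, let $\zeta(x)$ be the sum of the vectors $\xi$ over its block. By Lemma~\ref{lem:relation}, the vectors of the blocks of $s$ have sum $0$.

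\emph{Step 1: passing to a quotient.} There are at most $2d^p$ points in all. Set $m = \lceil 4d^p/k \rceil \lesssim d^{p-1}$, and choose a subspace $H \subseteq V$ that maximizes
\[
\#\{x : \zeta(x) \in H\} - m \dim H.
\]
The maximum is nonnegative, so $\dim H \leq k/2$. By maximality, each subspace $H'$ of $V/H$ contains the image of $\zeta(x)$ for at most $m \dim H'$ points $x$ with $\zeta(x) \notin H$. By the Rado--Horn theorem, the nonzero images split into $m$ linearly independent subfamilies. By Lemma~\ref{lem:relation}(3), after deleting at most $4d$ elements $s$, we have $\zeta(x) \notin H$ for every singleton $\{x\}$. Every $s$ has a singleton, because $I$ is a proper subset.

\emph{Step 2: polynomial families.} We claim that there are $\lesssim 1$ elements of $V[z]$ of degree $\lesssim d$ whose values at $x$ span a space containing $\zeta(x)$, for all but $\lesssim 1$ points $x$ of $f$. If $I$ is empty, take $\dot{f}$ and $\dot{f}'$. Otherwise, let $b = \deg Q$, and let $q(z)$ be the leading coefficient of $Q$ with respect to $w$. Dividing $q(z)^d \dot{g}(w)$ and $q(z)^d \dot{g}'(w)$ by $Q$ with respect to $w$ gives two remainders of degree less than $b$ in $w$. Their coefficients are elements of $V[z]$ of degree at most $bd$. If $Q(x,y) = 0$ and $q(x) \neq 0$, then $\dot{g}(y)$ and $\dot{g}'(y)$ are linear combinations of the values of these coefficients at $x$. Together with $\dot{f}$ and $\dot{f}'$, they prove the claim. The symmetric statement holds for the points of $g$.

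\emph{Step 3: linked disks.} Fix a place $v$ with $\tau_v > 0$. Apply Lemma~\ref{lem:balance} to the nonzero images of the $\zeta(x)$ in $(V/H) \otimes \C((t))$. We obtain unit vectors $u_x$, which we may take to be equal for points in the same block. Group the points of $f$ by $f$-disks and the points of $g$ by $g$-disks. There are at most $d$ disks of each kind. By Step~2 and Lemma~\ref{lem:span}, after deleting $\lesssim d$ points, the spans of the groups have dimensions adding up to at most $n$, for some $n \lesssim d$.

Apply Lemma~\ref{lem:links} with $c = 1/(2p)$ and with $\beta$ such that $\beta n$ is half the mass of $\Omega$. Then $\beta \gtrsim d^{p-1}$. Call the pairs of disks counted in that lemma \emph{linked}. Their number is at most $8p^2mn/\beta \lesssim d$. Remove $(s,v)$ from $\Omega$ if a point of $s$ has been deleted. Also remove it if two distinct points of the same cycle of $s$ lie in a linked pair of disks. As $s$ is good, these disks have degree at most $4/\varepsilon$, so by (E2) each linked pair causes $\lesssim d^{p-2}$ removals of this second kind. After we do this at every place, the mass has dropped by at most half of its value plus a quantity $\lesssim d^{p-1}$. So it is still $\gtrsim d^p$.

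\emph{Step 4: a new pair of indices.} Let $(s,v)$ be a remaining element. In $V/H$, the vectors of the blocks of $s$ have sum $0$ and are not all zero. Reducing this relation after division by a scalar of the size of its largest term, we obtain a nontrivial linear relation between the unit vectors of at most $2p$ distinct blocks. Taking the Hermitian product with the vector that has the largest coefficient, we find two distinct blocks whose unit vectors satisfy $|\langle u, u' \rangle| \geq 1/(2p)$. Thus the disk of each point of the first block is linked with the disk of each point of the second. By Step~3, the two blocks cannot both contain a point of $f$, nor both contain a point of $g$. So they are singletons $\{z_i\}$ and $\{w_j\}$, with $i \notin I$ and $j \notin \iota(I)$, and $(z_i, w_j)$ lies in one of $\lesssim d$ boxes determined by $v$.

The pair $(i,j)$ is constant on a subset of mass $\gtrsim d^p$. Apply Lemma~\ref{lem:det} to this subset, multiply $Q$ by the resulting polynomial, and set $\iota(i) = j$. This completes the step.
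\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

By Lemma~\ref{lem:match} and the pigeonhole principle, there are irreducible components $X_i$ of the curve $\{Q = 0\}$ over $\overline{K}$, for $i \in \Z/p\Z$, and $\gtrsim d^p$ elements $s$ such that $(z_i, w_{\iota(i)}) \in X_i$ for all $i$. Define $n_i \in \{1, \dotsc, p-1\}$ by $\iota(i+1) = \iota(i) + n_i$. The preimage of $X_{i+1}$ under $(f, g^{\circ n_i})$ has degree $\lesssim d^{p-1}$ and contains $\gtrsim d^p$ points of $X_i$. By B\'ezout's theorem, it contains $X_i$.

Let $\widetilde{X}_i$ be the smooth projective model of $X_i$, and let $\pi_i, \rho_i$ be the two coordinate functions on it. As $Q$ is admissible, they are nonconstant and have degree $\lesssim 1$. We obtain morphisms $h_i \colon \widetilde{X}_i \to \widetilde{X}_{i+1}$ such that
\[
f \circ \pi_i = \pi_{i+1} \circ h_i \quad \text{and} \quad g^{\circ n_i} \circ \rho_i = \rho_{i+1} \circ h_i.
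\]
The endomorphism $h = h_{p-1} \circ \dotsb \circ h_0$ of $\widetilde{X}_0$ has degree $d^p$ by the first equation and $d^{\sum n_i}$ by the second. Hence $n_i = 1$ for all $i$.

We conclude with a standard argument about invariant curves (compare~\cite{MS,P1}). Let $\gamma$ be the genus of $\widetilde{X}_0$, and let $\Sigma \neq \varnothing$ be the set of poles of $\pi_0$ or $\rho_0$. Then $h^{-1}(\Sigma) = \Sigma$. By the Riemann--Hurwitz formula, the total ramification of $h$ outside $\Sigma$ is $(d^p - 1)(2 - 2\gamma - \#\Sigma)$. Thus $\gamma = 0$ and $\#\Sigma \leq 2$.

Suppose that $\#\Sigma = 2$, so that $h$ is unramified outside $\Sigma$. As $f^{\circ p} \circ \pi_0 = \pi_0 \circ h$, each critical value of $f^{\circ p}$ is a critical value of $\pi_0$ or lies in $\pi_0(\Sigma)$. So $f$ has at most $2 \deg \pi_0 \lesssim 1$ critical values, whereas it has at least $k \geq \varepsilon d$. Therefore, $\#\Sigma = 1$.

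The same argument applies to each $\widetilde{X}_i$. Placing the unique pole at infinity, we see that all the $h_i, \pi_i, \rho_i$ are polynomials. So $f$ and $g$ are $p$-intertwined over $\overline{K}$, which contradicts the choice of $Y$. \qed

\section{The locus of noninjectivity}\label{sec:main}

\subsection{Intertwined polynomials and the Ritt locus}

We recall two classical results on the equation $A \circ C = D \circ B$ between nonconstant complex polynomials (see~\cite[Theorems~2.2 and~2.3]{P1}). By Engstrom's theorem, $A$ and $D$ have a common left compositional factor of degree $\gcd(\deg A, \deg D)$, and $C$ and $B$ have a common right compositional factor of degree $\gcd(\deg C, \deg B)$. If both numbers equal $1$, then Ritt's second theorem gives the following alternative. Either all four polynomials are Chebyshev polynomials up to affine maps on both sides or, possibly after exchanging $(A,C)$ and $(D,B)$,
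\begin{align*}
A &= \phi_1 \circ z^r S(z)^q \circ \phi_2^{-1}, & C &= \phi_2 \circ z^q \circ \phi_4, \\
D &= \phi_1 \circ z^q \circ \phi_3^{-1}, & B &= \phi_3 \circ z^r S(z^q) \circ \phi_4,
\end{align*}
where the $\phi_j$ are affine, $S \in \C[z]$ and $\gcd(r,q) = 1$.

\begin{lemma}\label{lem:ritt}
Suppose that $f, g \in \Poly_d^{\mc}(\C)$ are $p$-intertwined, that $[f] \notin \mathcal{R}_d$ and that $f$ has at least three critical values in $\C$. Then $[f] = [g]$.
\end{lemma}

\begin{proof}
We use the notation of~\eqref{eq:inter}. Note that $f$ is not a power or a Chebyshev polynomial, even up to affine maps on both sides.

Since $f$ is indecomposable and $\deg \pi_{i+1} < d$, Engstrom's theorem shows that $\deg \pi_{i+1}$ is prime to $d$. So it divides $\deg \pi_i$, and all the $\pi_i$ have the same degree $q$. Suppose that $q \geq 2$. By Ritt's theorem, each $\pi_i$ has a single critical value $\beta_i$, and
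\[
f(z) = \beta_{i+1} + (z - \beta_i)^{r_i} S_i(z)^q, \quad \text{with } r_i \geq 1.
\]
The fiber of $f$ over $\beta_{i+1}$ has at most $(d+1)/2$ distinct points, so it contains at least $(d-1)/2$ critical points. As $f$ has three critical values, the $\beta_i$ are all equal. But then $[f] \in \mathcal{R}_d$. Hence $q = 1$, and replacing $\rho_i$ by $\rho_i \circ \pi_i^{-1}$, we have $g \circ \rho_i = \rho_{i+1} \circ f$.

The $\rho_i$ now have the same degree $q' < d$, which is prime to $d$ by Engstrom's theorem. Suppose that $q' \geq 2$. By Ritt's theorem, each $\rho_i$ has a single critical point $\gamma_i$, and
\[
f(z) = \gamma_{i+1} + (z - \gamma_i)^{r_i} S_i\left((z - \gamma_i)^{q'}\right).
\]
As $f$ is centered, $\gamma_i = 0$ for all $i$, and again $[f] \in \mathcal{R}_d$. So the $\rho_i$ are affine.

Each $\rho_i$ sends the critical points of $f$ to those of $g$, and hence fixes their barycenter $0$. Write $\rho_i(z) = c_i z$ and $\omega = c_1/c_0$. Then $c_1 f(\omega z) = g(c_1 z) = c_2 f(z)$. As $f$ is not a monomial, $\omega$ is a root of unity, and the exponents in $f$ are congruent modulo its order. Since $[f] \notin \mathcal{R}_d$, we have $\omega = 1$. Thus $\rho_0 = \rho_1$ conjugates $f$ to $g$.
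\end{proof}

\subsection{Sharpness of the bound}

The examples below are not new. The case $r = 0$ appears in~\cite[Appendix~B]{H}, and the multipliers of the pairs with $r > 0$ are compared in~\cite[Section~3.3]{Z1}.

\begin{proposition}\label{prop:sharp}
Suppose that $P \geq 1$ and that $q \leq d/2$ is a prime dividing none of $d-1, \dotsc, d^P - 1$. Then the locus where $\Mult_d^{(P)}$ is not injective has dimension at least $\lfloor d/q \rfloor$.
\end{proposition}

\begin{proof}
Write $d = qm + r$, with $0 \leq r < q$, so that $m \geq 2$ and $r \neq 1$. For a general monic $S$ of degree $m$, set $f(z) = z^r S(z^q)$ and $g(z) = z^r S(z)^q$. These $f$ are monic and centered, so their classes form a set of dimension $m$. We have $f(z)^q = g(z^q)$. If $r \geq 2$, then $0$ is a superattracting fixed point of both maps. If $r = 0$, it is not periodic with period at most $P$ for either of them.

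Suppose that $j \leq P$ and that $z^q \neq 0$ is fixed by $g^{\circ j}$. Then $f^{\circ j}(z) = \omega z$, with $\omega^q = 1$. For $\zeta^q = 1$, the point $\zeta z$ is fixed by $f^{\circ j}$ if and only if $\zeta^{d^j - 1} \omega = 1$, and this has exactly one solution $\zeta$. Thus $z \mapsto z^q$ is a bijection between the nonzero fixed points of $f^{\circ j}$ and of $g^{\circ j}$. Being a local conjugacy, it preserves multiplicities and multipliers. By induction on $j$, we obtain $\Lambda_f^{(j)} = \Lambda_g^{(j)}$ for all $j \leq P$.

Finally, conjugacy is a closed condition, and it fails for $S = z^m + 1$. Indeed, the numbers of distinct critical points of $f$ and $g$ are then $1$ and $m+1$ if $r = 0$, and they are $qm+1$ and $2m+1$ if $2 \leq r < q$.
\end{proof}

If $d \geq 4$ is even, we can take $q = 2$. In general, the product of the primes below the least suitable $q$ is at most $d^{P^2}$. So $q = O(\log d)$ by Chebyshev's estimate, which gives the lower bound announced in the introduction.

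\subsection{Proof of the Main Theorem}

Finiteness and birationality are Theorem~\ref{thm:A}. Suppose that $[f] \in \mathcal{N}_d^{[p]} \setminus \mathcal{R}_d$. By Lemma~\ref{lem:ritt}, either $f$ has at most two critical values, or it belongs to a pair as in Theorem~\ref{thm:B}. The classes of the first kind form a set of dimension at most $\min\{2, d-1\}$. Decreasing $\delta$ if necessary, we obtain $\dim(\mathcal{N}_d^{[p]} \setminus \mathcal{R}_d) \leq d^{1-\delta}$ for all $d \geq 2$. Since $\dim \mathcal{R}_d \leq d/2$, we have $\dim \mathcal{N}_d^{[p]} \leq d/2$ as soon as $d^{\delta} \geq 2$. For even $d \geq 4$, the reverse inequality is Proposition~\ref{prop:sharp} with $P = p$ and $q = 2$. \qed

\end{document}
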